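\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathsf e}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\Xm}{X^{\mathrm m}}
\newcommand{\Ym}{Y^{\mathrm m}}
\newcommand{\Xe}{X^{\mathrm e}}
\newcommand{\Ye}{Y^{\mathrm e}}

\title{A Feller test for continuous-state branching processes\\ with L\'evy--Khintchine drift-interaction}
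\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the boundaries $0$ and $\infty$ of every continuous-state branching process whose drift-interaction is of L\'evy--Khintchine form. Accessibility and non-absorption are each equivalent to the convergence of one integral. The integrals have the form of Feller's test for diffusions, with a scale function and a speed density obtained from the mechanisms through a linear Volterra equation. No hypothesis is made on the mechanisms. This completes the sufficient conditions of Foucart and Rebotier, which leave out critical and oscillating mechanisms and, in part, diffusive ones. We also construct a Feller extension at both boundaries, characterize it, and show that a regular boundary is always non-sticky and regular for itself. The tests are put in closed form in the presence of a quadratic term and for a large class of regularly varying mechanisms. In that class, all four boundary types occur for the same values of the parameters of Foucart and Rebotier.
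\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A continuous-state branching process with drift-interaction (CBDI) describes a population that reproduces according to a branching mechanism $\Psi$ and is subject to a density-dependent drift $-\hat\Psi$. The prototype is Lambert's logistic process \cite{La}, for which $\hat\Psi(x)=\hat{\mathrm a}x^2$. Foucart and Rebotier \cite{FR} introduced the class in which $\hat\Psi$ is itself a branching mechanism. The generators of the $\mathrm{CBDI}(\Psi,\hat\Psi)$ process $X$ and of the $\mathrm{CBDI}(\hat\Psi,\Psi)$ process $Y$ are
\begin{equation}\label{eq:gen}
\XX f(x)=x\mathrm L^{\Psi}f(x)-\hat\Psi(x)f'(x),\qquad \YY f(y)=y\mathrm L^{\hat\Psi}f(y)-\Psi(y)f'(y),
\end{equation}
where $\mathrm L^\Psi$ generates the L\'evy process with exponent $\Psi$. They agree on $e^{-xy}$, and so fall within the theory of Laplace duality of Foucart and Vidmar \cite{FV}. The basic questions are whether $X$ can reach $0$ or $\infty$, and whether it can leave them without a jump.

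The answers in \cite{FR} involve the large-jump part $\Phi$ of $\Psi$ and the competition part $\hat\Sigma$ of $\hat\Psi$, through four parameters $\underline\theta\le\overline\theta$ and $\underline\varrho\le\overline\varrho$ defined as lower and upper limits. Under some integral conditions, $\infty$ is non-absorbing if $\overline\theta<1$ and absorbing if $\underline\theta>1$ \cite[Theorem~4.1]{FR}. Under further conditions, including that $\hat\Psi$ has no quadratic term, $\infty$ is accessible if $\overline\varrho<1$ and inaccessible if $\underline\varrho>1$ \cite[Theorem~6.2]{FR}. Dual statements hold at $0$. These criteria give no answer when $1$ lies in $[\underline\theta,\overline\theta]$, respectively in $[\underline\varrho,\overline\varrho]$.

Exact criteria were known for particular models. Foucart \cite{Fo} classified the logistic case, where $Y$ is a diffusion. For stable jumps and a power drift, extinction was characterized by Berestycki et al.\ \cite{BDMZ}, and explosion by Ma and Zhou \cite{MZ}. For more general coefficients, Lyapunov functions give sufficient conditions; see Li et al.\ \cite{LYZ}, Rebotier \cite{Re}, and, for some critical cases, Ma et al.\ \cite{MYZ}.

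\smallskip
We give necessary and sufficient conditions for all pairs $(\Psi,\hat\Psi)$. The first step, Theorem~\ref{thm:ext}, is that the formula
\[
\EE_x[e^{-y\Xe_t}]=\EE^y[e^{-x\Ym_t}],
\]
in which $\Ym$ is absorbed at both boundaries, always defines a Feller process $\Xe$ on $[0,\infty]$ that extends the absorbed process $\Xm$. The two extensions built in \cite[Theorems~3.6 and~5.5]{FR} satisfy this formula and are therefore special cases. We show that a regular boundary of $\Xe$ is always non-sticky and regular for itself, which \cite[Theorem~7.11]{FR} proves for certain regularly varying mechanisms. Theorem~\ref{thm:unique} characterizes $\Xe$ among all extensions.

Our main result is Theorem~\ref{thm:main}. Let $k$ be the tail of the L\'evy measure of $\Phi$, killing included, and let $N$ and $M$ solve
\[
N(x)=1+\int_1^x k(x-u)\frac{uN(u)}{\hat\Sigma(u)}\dd u,\qquad
M(x)=k(x-1)+\int_1^x k(x-u)\frac{uM(u)}{\hat\Sigma(u)}\dd u .
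\]
With the \emph{scale function} $S=N/M$ and the \emph{speed density} $m=M/\hat\Sigma$, set
\[
\II=\int_1^\infty S(x)m(x)\,\dd x,\qquad \JJ=\int_1^\infty\big(S(\infty)-S(x)\big)m(x)\,\dd x .
\]
Then, with no assumption on the mechanisms,
\begin{align*}
\infty\text{ is non-absorbing for }\Xe&\iff 0\text{ is accessible for }\Ym\iff\II<\infty,\\
\infty\text{ is accessible for }\Xm&\iff 0\text{ is non-absorbing for }\Ye\iff\JJ<\infty .
\end{align*}
Exchanging the mechanisms classifies the boundary $0$ of $X$.

In general $N$ and $M$ are series of iterated integrals, and we do not claim a closed form for them. We do reduce the tests to closed form whenever $\hat\Psi$ has a quadratic term (Theorem~\ref{thm:quad}), and for regularly varying mechanisms under a second-order condition (Theorem~\ref{thm:rv}). At the two critical constants of \cite{FR}, this reveals a second phase transition at the order $1/\log x$ (Corollary~\ref{cor:crit}). It also settles mechanisms that oscillate like $\exp(\sin\log\log x)$, a case left open in \cite[Section~7.3]{FR}. Example~\ref{ex:four} shows that no criterion based on $\underline\theta,\overline\theta,\underline\varrho,\overline\varrho$ alone can be complete.

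\smallskip
The proof rests on a reduction, Proposition~\ref{prop:comp}: the answers do not change if $\Psi$ is modified by $O(y)$ near $0$ and $\hat\Psi$ by $O(x)$ near $\infty$. Lyapunov functions of Bernstein type already appear in \cite{FR}. Here duality shows that such functions always suffice, and they are insensitive to linear perturbations. The reduction replaces $X$ by a piecewise deterministic process, which is a time change of a storage process. The Volterra kernel and the exit formula used for that process go back to Harrison and Resnick \cite{HR1,HR2}; see also \cite{BRT,CPRY}. An abstract notion of entrance boundary for processes without negative jumps, based on generalized scale functions, is studied by Yamato \cite{Ya}.

Section~\ref{sec:prelim} collects definitions and the known facts that we use. Section~\ref{sec:ext} constructs and characterizes the extension. Section~\ref{sec:test} states and proves the test. Section~\ref{sec:ex} contains the classification, the closed forms and the examples, and the computations behind the closed forms are in Appendix~\ref{sec:app}.

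\section{Preliminaries}\label{sec:prelim}

\textbf{Notation.} The state space is the compact interval $[0,\infty]$. For $y\in(0,\infty)$ we write $\ee^y(x)=e^{-xy}$, $x\in[0,\infty]$. The letters $c,C$ denote positive constants that may change from line to line. We write $f\asymp g$ if $cf\le g\le Cf$, and $\mu(f)=\int f\dd\mu$.

\subsection{Mechanisms and reduced pairs}

A \emph{mechanism} is a function
\[
\Psi(y)=\mathrm ay^2-\gamma y-\lambda+\int_0^\infty\big(e^{-uy}-1+uy\one_{\{u\le1\}}\big)\pi(\dd u),\qquad y\ge0,
\]
with $\mathrm a,\lambda\ge0$, $\gamma\in\mathbb R$ and $\int(1\wedge u^2)\pi(\dd u)<\infty$. It is convex and satisfies $-C(1+y)\le\Psi(y)\le C(y+y^2)$. The associated operator is
\[
\mathrm L^\Psi f(x)=\mathrm af''(x)+\gamma f'(x)+\lambda\big(f(\infty)-f(x)\big)+\int_0^\infty\big(f(x+u)-f(x)-uf'(x)\one_{\{u\le1\}}\big)\pi(\dd u).
\]
Throughout, $\Psi$ and $\hat\Psi$ are arbitrary mechanisms, and hats mark the parameters of $\hat\Psi$. The \emph{symbol} of the pair is $\psi(x,y)=x\Psi(y)+y\hat\Psi(x)$. One has
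\begin{equation}\label{eq:symbol}
\XX\ee^y(x)=\psi(x,y)e^{-xy}=\YY\ee^x(y),\qquad x,y\in(0,\infty).
\end{equation}

We call $(\Phi,\hat\Sigma)$ a \emph{reduced pair} for $(\Psi,\hat\Psi)$ if $\Phi(y)=\lambda+\int(1-e^{-uy})\nu(\dd u)$ with $\nu$ a finite measure on $(0,\infty)$, $\hat\Sigma$ is a nonnegative mechanism, neither function vanishes identically, and
\begin{equation}\label{eq:reduced}
\Psi(y)=-\Phi(y)+O(y)\quad(y\to0),\qquad \hat\Psi(x)=\hat\Sigma(x)+O(x)\quad(x\to\infty).
\end{equation}
Such a pair always exists. One may take
\[
\nu=\pi_{|(1,\infty)}+\delta_1,\qquad \hat\Sigma(x)=x+\hat{\mathrm a}x^2+\int_{(0,1]}(e^{-ux}-1+ux)\hat\pi(\dd u).
\]
Given a reduced pair, we set
\begin{equation}\label{eq:k}
k(u)=\lambda+\nu((u,\infty)),\qquad\omega(x)=\frac{\hat\Sigma(x)}x,\qquad\text{so that}\quad\frac{\Phi(y)}y=\int_0^\infty e^{-uy}k(u)\dd u .
\end{equation}
The function $k$ is bounded, nonincreasing and positive near $0$. The function $\omega$ is continuous and positive on $(0,\infty)$.

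\subsection{Minimal CBDIs}

We use the following facts from \cite[Theorem~2.5 and Proposition~2.7]{FR} and \cite[Section~2]{Re}, where they are derived from \cite{DL} by localization.
\begin{enumerate}[(M1)]
\item Let $I$ be locally Lipschitz on $(0,\infty)$, with $I(0)\le0$. The stochastic equation of the branching process with mechanism $\Psi$ and additional drift $-I$ has a pathwise unique solution absorbed at $0$ and $\infty$. It is a c\`adl\`ag strong Markov process without negative jumps. For $I=\hat\Psi$ it is called the \emph{minimal} process $\Xm$.
\item Solutions driven by the same noise are nondecreasing in the initial value and nonincreasing in $I$.
\item A c\`adl\`ag process without negative jumps that is absorbed at the boundaries and solves the martingale problem for $\XX$ on $\mathrm C^2_c((0,\infty))$ has the law of $\Xm$.
\end{enumerate}
Let $\sigma_a^-=\inf\{t:\Xm_t\le a\}$ and $\sigma_b^+=\inf\{t:\Xm_t>b\}$. The extinction and explosion times $\sigma_0^-$ and $\sigma_\infty^+$ are their limits as $a\downarrow0$ and $b\uparrow\infty$. The minimal $\mathrm{CBDI}(\hat\Psi,\Psi)$ is denoted by $\Ym$, its laws by $\PP^y$, and its passage times by $\tau_a^-,\tau_b^+$. If $f$ is $\mathrm C^2$ on $(0,\infty)$ and bounded on $[a,\infty]$, It\^o's formula shows that $f(\Xm_t)-\int_0^t\XX f(\Xm_s)\dd s$, stopped at $\sigma_a^-\wedge\sigma_b^+$, is a martingale for $0<a<b<\infty$. We refer to this as Dynkin's formula.

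\subsection{Terminology of boundaries and extensions}

An \emph{extension} of $\Xm$ is a c\`adl\`ag strong Markov process $Z$ on $[0,\infty]$ which has the law of $\Xm$ when it is started in $(0,\infty)$ and frozen at the first boundary point reached by $Z_{t-}$ or $Z_t$. A boundary $\Delta\in\{0,\infty\}$ is called
\begin{itemize}
\item \emph{accessible} if it is reached with positive probability from every point of $(0,\infty)$;
\item \emph{absorbing} if $Z$ started at $\Delta$ stays there;
\item \emph{continuous} if almost surely there is no $t$ with $Z_{t-}=\Delta\ne Z_t$;
\item \emph{non-sticky} if $\PP_x(Z_t=\Delta)=0$ for all $x\in[0,\infty]$ and $t>0$;
\item \emph{regular for itself} if $\inf\{t>0:Z_t=\Delta\}=0$, $\PP_\Delta$-almost surely.
\end{itemize}
A non-sticky boundary is left instantaneously. An accessible boundary is an \emph{exit} if it is absorbing and is \emph{regular} otherwise. An inaccessible boundary is \emph{natural} if it is absorbing and is an \emph{entrance} otherwise.

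The following lemma says that a boundary which can be reached at all is reached quickly from nearby points.

\begin{lem}\label{lem:fast}
Let $t,b\in(0,\infty)$.
\begin{enumerate}[(i)]
\item If $\PP_z(\sigma_0^-<\infty)>0$ for some $z\in(0,\infty)$, then $\PP_x(\sigma_0^-\le t\wedge\sigma_b^+)\to1$ as $x\to0$.
\item If $\PP_z(\sigma_\infty^+<\infty)>0$ for some $z\in(0,\infty)$, then $\PP_x(\sigma_\infty^+\le t\wedge\sigma_b^-)\to1$ as $x\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
In each case let $q(x)$ be the probability in question.

(i) For $x<z$, let $A_x$ be the event that, after $\sigma_x^-$, the path reaches $0$ within time $t$ without exceeding $b$. There are no negative jumps, so $\EE_z[e^{-\sigma_x^-};A_x]=q(x)\EE_z[e^{-\sigma_x^-}]$. On $\{\sigma_0^-<\infty\}$, the event $A_x$ occurs for all small $x$. Both expectations therefore tend to $\EE_z[e^{-\sigma_0^-}]>0$, and $q(x)\to1$.

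(ii) By (M2), $q$ is nondecreasing. If $\lambda=0$, there is no jump to $\infty$, and the same argument gives
\[
q(\infty-)\,\EE_z[e^{-\sigma_n^+}]\ge\EE_z\big[e^{-\sigma_n^+}q(\Xm_{\sigma_n^+})\big]\longrightarrow\EE_z[e^{-\sigma_\infty^+}]>0 .
\]
Hence $q(\infty-)=1$. If $\lambda>0$, take $f(x)=x^{-\epsilon}$ with $\epsilon\in(0,1)$. On $[b,\infty)$ one has $\XX f(x)\le(C\epsilon-\lambda)x^{1-\epsilon}$, with $C$ independent of $\epsilon$. For small $\epsilon$ this is at most $-c$, and Dynkin's formula gives
$f(b)\PP_x(\sigma_b^-<\infty)+c\,\EE_x[\sigma_b^-\wedge\sigma_\infty^+]\le f(x)$, which tends to $0$.
\end{proof}

\section{Extension at both boundaries}\label{sec:ext}

\subsection{Construction of the extension}

Let $E(x,y)=e^{-xy}$ for $y\in(0,\infty)$, and set $E(x,0)=1$ and $E(x,\infty)=0$ for all $x\in[0,\infty]$. Then $E(\cdot,y)$ is continuous on $[0,\infty]$ for every $y\in[0,\infty]$.

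\begin{theo}\label{thm:ext}
For all mechanisms $\Psi,\hat\Psi$, there is a Feller process $\Xe$ on $[0,\infty]$ such that
\begin{equation}\label{eq:dual}
\EE_x[E(\Xe_t,y)]=\EE^y[E(x,\Ym_t)],\qquad x,y\in[0,\infty],\ t\ge0 .
\end{equation}
It is an extension of $\Xm$, and both its boundaries are continuous. Moreover:
\begin{enumerate}[(i)]
\item $\infty$ (respectively $0$) is non-absorbing for $\Xe$ if and only if $\Ym$ reaches $0$ (respectively $\infty$) with positive probability from one, and then from every, point of $(0,\infty)$.
\item Every non-absorbing boundary of $\Xe$ is non-sticky, and every accessible one is regular for itself.
\end{enumerate}
\end{theo}

We write $\Ye$ for the corresponding extension of $\Ym$.

\begin{proof}
We approximate $\Psi$ by Lipschitz mechanisms, for which duality is elementary. They are chosen so that the dual process is pushed \emph{towards} both boundaries, which forces the limit to be absorbed there.

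Let $\mathcal D$ be the linear span of the constants, the functions $\ee^y$ and $\mathrm C_c^2([0,\infty))$. It is dense in $\mathrm C([0,\infty])$. For $f\in\mathcal D$, the function $\XX f$ extends continuously to $[0,\infty]$, with $\XX f(\infty)=0$.

\medskip\noindent\textbf{Step 1: the prelimiting mechanisms.}
For $n\ge2$, let $\Psi_n$ have no quadratic term, no killing term, and L\'evy measure $\pi_{|[1/n,n]}+2\mathrm an^2\delta_{1/n}+\lambda\delta_n$. Choose its drift $\gamma_n$ so that $\Psi_n(1)=\Psi(1)$. Then
\begin{align*}
\Psi(y)-\Psi_n(y)={}&(\gamma_n-\gamma)y+\mathrm a\big[y^2-2n^2(e^{-y/n}-1+y/n)\big]\\
&+\int_{[1/n,n]^c}\big(e^{-uy}-1+uy\one_{\{u\le1\}}\big)\pi(\dd u)-\lambda e^{-ny}.
\end{align*}
Each of the four terms, divided by $y$, is nondecreasing in $y$. Therefore
\begin{equation}\label{eq:cross}
\Psi_n\ge\Psi\ \text{ on }(0,1],\qquad\Psi_n\le\Psi\ \text{ on }[1,\infty).
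\end{equation}
Also $\gamma_n\to\gamma$ and $|\Psi_n(y)|\le C_ny$. By Taylor's formula, the generator $\XX_n$ of the pair $(\Psi_n,\hat\Psi)$ satisfies $\|\XX_nf-\XX f\|_\infty\to0$ for $f\in\mathcal D$.

Let $X^n$ and $Y^n$ be independent minimal CBDIs with mechanisms $(\Psi_n,\hat\Psi)$ and $(\hat\Psi,\Psi_n)$, started from $x,y\in(0,\infty)$. The process $X^n$ is piecewise deterministic, with bounded upward jumps occurring at a linear rate. Its velocity at $z$ lies between $-C_n(z+z^2)$ and $C_n(1+z)$. On bounded time intervals, $X^n$ thus has a positive deterministic lower bound and, by Gronwall's lemma, a bounded mean.

Put $A_n(x,y)=(x\Psi_n(y)+y\hat\Psi(x))e^{-xy}$, extended by $0$ for $y\in\{0,\infty\}$. Since $|A_n(x,y)|\le C_n+|\hat\Psi(x)|/x$, the function $\EE|A_n(X^n_s,Y^n_t)|$ is locally bounded. Apply Dynkin's formula to each process. It shows that $(s,t)\mapsto\EE[E(X^n_s,Y^n_t)]$ is locally Lipschitz, with both partial derivatives equal almost everywhere to $\EE[A_n(X^n_s,Y^n_t)]$. As in \cite[Section~4.4]{EK}, this function depends only on $s+t$, so that
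\begin{equation}\label{eq:dualn}
\EE_x[e^{-yX^n_t}]=\EE^y[e^{-xY^n_t}].
\end{equation}

\noindent\textbf{Step 2: identification of the limit.}
Fix $x\in(0,\infty)$. For $f\in\mathcal D$, the maps $t\mapsto\EE_x[f(X^n_t)]$ are Lipschitz uniformly in $n$. Along a subsequence, the laws of $X^n_t$ therefore converge weakly on $[0,\infty]$, for all $t$, to a weakly continuous family $(\mu_t)$. This family satisfies
\begin{equation}\label{eq:forward}
\mu_t(f)=f(x)+\int_0^t\mu_s(\XX f)\,\dd s,\qquad f\in\mathcal D .
\end{equation}
Let $v(t,y)=\mu_t(E(\cdot,y))$. It is bounded, and of class $\mathrm C^{1,2}$ on $[0,\infty)\times(0,\infty)$. By \eqref{eq:symbol} and \eqref{eq:forward}, it solves $\partial_tv=\YY v$ there.

Drive $Y^n$ and $\Ym$ by the same noise. By (M2), the solution with drift $-\min(\Psi,\Psi_n)$ dominates $Y^n$, and by \eqref{eq:cross} it equals $\Ym$ until $\tau_1^+$. Likewise, the solution with drift $-\max(\Psi,\Psi_n)$ is dominated by $Y^n$ and equals $\Ym$ until $\tau_1^-$. With \eqref{eq:dualn}, this gives
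\begin{equation}\label{eq:bc}
v(s,y)\ge\PP^y(\tau_0^-\le s\wedge\tau_1^+)\quad(y<1),\qquad v(s,y)\le1-\PP^y(\tau_\infty^+\le s\wedge\tau_1^-)\quad(y>1).
\end{equation}
Let $T_j=\tau^-_{1/j}\wedge\tau_j^+$. It\^o's formula yields $v(t,y)=\EE^y[v(t-t\wedge T_j,\Ym_{t\wedge T_j})]$. Let $j\to\infty$. On $\{t<\tau_0^-\wedge\tau_\infty^+\}$, the integrand is eventually $e^{-x\Ym_t}$. By \eqref{eq:bc} and Lemma~\ref{lem:fast}, it tends almost surely to $1$ on $\{\tau_0^-<t\}$ and to $0$ on $\{\tau_\infty^+<t\}$. Thus $v(t,y)=\EE^y[e^{-x\Ym_t}]$ unless $t$ is an atom of $\tau_0^-\wedge\tau_\infty^+$. By right-continuity, this holds for all $t$.

\medskip\noindent\textbf{Step 3: the semigroup.}
Set $P_t(x,\cdot)=\mu_t$. The right-hand side of \eqref{eq:dual} is continuous in $x\in[0,\infty]$, and the functions $1$ and $\ee^y$ span a dense subspace of $\mathrm C([0,\infty])$. Hence $P_t$ extends to a weakly continuous Markov kernel on $[0,\infty]$ that satisfies \eqref{eq:dual}. By Fubini's theorem and the Markov property of $\Ym$,
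\[
P_sP_t\ee^y(x)=\EE^y\Big[\int P_s(x,\dd z)E(z,\Ym_t)\Big]=\EE^y[E(x,\Ym_{t+s})]=P_{t+s}\ee^y(x).
\]
Equation \eqref{eq:forward} extends by continuity to $x\in\{0,\infty\}$. So $(P_t)$ is a Feller semigroup whose generator equals $\XX$ on $\mathcal D$. Let $\Xe$ be the associated c\`adl\`ag process.

\medskip\noindent\textbf{Step 4: the boundaries.}
Let $f\in\mathcal D$ be nonnegative and vanish in a neighbourhood of a closed set $K$. Integrating $\one_K(\Xe_{s-})$ against the martingale $f(\Xe_t)-\int_0^t\XX f(\Xe_s)\dd s$ gives
\[
\EE_x\sum_{s\le t}\one_K(\Xe_{s-})f(\Xe_s)=\EE_x\int_0^t(\one_K\XX f)(\Xe_s)\,\dd s .
\]
The right-hand side vanishes for $K=\{0\}$ and for $K=[b,\infty]$. Thus $\Xe$ has no jump from $0$ and no negative jump, so both boundaries are continuous. By (M3), $\Xe$ is an extension of $\Xm$.

Assertion (i) follows from two instances of \eqref{eq:dual}, namely
\[
\EE_\infty[e^{-y\Xe_t}]=\PP^y(\tau_0^-\le t),\qquad\EE_0[e^{-y\Xe_t}]=\PP^y(\tau_\infty^+>t).
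\]
For any $x$, the quantity $\EE_x[e^{-y\Xe_t}]$ lies between these two. If $\infty$ is non-absorbing, let $y\to0$ and apply Lemma~\ref{lem:fast} to $\Ym$: this gives $\PP_x(\Xe_t<\infty)=1$ for $t>0$. If $0$ is non-absorbing, letting $y\to\infty$ gives $\PP_x(\Xe_t=0)=0$.

Finally, let $\Delta$ be accessible. Under $\PP_\Delta$ one has $\Xe_s\to\Delta$ as $s\downarrow0$. By the Markov property and Lemma~\ref{lem:fast}, the probability of visiting $\Delta$ during $[s,s+t]$ tends to $1$ as $s\downarrow0$, for every $t>0$. So $\Delta$ is regular for itself.
\end{proof}

\subsection{Uniqueness of the extension}

\begin{theo}\label{thm:unique}
Let $Z$ be an extension of $\Xm$.
\begin{enumerate}[(i)]
\item A boundary that is absorbing for $\Xe$ and continuous for $Z$ is absorbing for $Z$.
\item Suppose that both boundaries are continuous for $Z$, and that every non-absorbing boundary of $\Xe$ is non-sticky for $Z$. Then $Z$ has the law of $\Xe$.
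\end{enumerate}
\end{theo}

We first check that a continuous boundary contributes no local time term. Write $\XX^\circ f=\one_{(0,\infty)}\XX f$.

\begin{lem}\label{lem:mart}
Let $Z$ be an extension with both boundaries continuous. Let $f=\int\ee^y\mu(\dd y)$, where $\mu$ is a finite measure with compact support in $(0,\infty)$. Then $\mathcal M_t=f(Z_t)-f(Z_0)-\int_0^t\XX^\circ f(Z_s)\dd s$ is a martingale, for every starting point.
\end{lem}

\begin{proof}
First take instead a $\mathrm C^2$ function $f$ that is constant on $[0,\delta]$ and on $[1/\delta,\infty]$, so that $\XX^\circ f$ is bounded. For $\epsilon<\delta/2$, let $U_1<V_1<U_2<\cdots$ be the successive entrance times of $Z$ into $(\epsilon,1/\epsilon)$ and into $\{0,\infty\}$. They tend to $\infty$. By the strong Markov property, $\mathcal M^\epsilon_t=\sum_i(\mathcal M_{t\wedge V_i}-\mathcal M_{t\wedge U_i})$ is a local martingale.

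Call a jump \emph{large} if it goes from $[0,\delta/2]$ to $(\delta,\infty]$ or from $[2/\delta,\infty]$ to $[0,1/\delta)$. The time $\Theta_j$ of the $j$th large jump tends to $\infty$ with $j$. Outside the intervals $(U_i,V_i]$, the process $f(Z)$ changes only through large jumps that start outside $(\epsilon,1/\epsilon)$. If $n_\epsilon(t)$ counts these jumps up to time $t$, then
\[
|\mathcal M_t-\mathcal M_t^\epsilon|\le2\|f\|_\infty n_\epsilon(t)+\|\XX^\circ f\|_\infty\int_0^t\one_{(0,\epsilon]\cup[1/\epsilon,\infty)}(Z_s)\,\dd s .
\]
At time $t\wedge\Theta_j$, the right-hand side is bounded by a constant. It tends to $0$ with $\epsilon$, because no jump starts at a boundary. Hence $\mathcal M_{\cdot\wedge\Theta_j}$ is a martingale. So is $\mathcal M$, which is bounded on bounded time intervals.

Now choose smooth functions $0\le\chi_\epsilon\le1$ with compact support in $(0,\infty)$, equal to $1$ on $[\epsilon,1/\epsilon]$, and with $|x\chi_\epsilon'(x)|\le C$. The first part applies to $f_\epsilon(x)=\int_x^\infty ye^{-yz}\chi_\epsilon(z)\dd z$. As $\epsilon\to0$, we have $f_\epsilon\to\ee^y$ uniformly and $\XX^\circ f_\epsilon\to\XX^\circ\ee^y$ pointwise. Since $|f_\epsilon''(x)|\le C(1+1/x)e^{-xy}$, we also have $|\XX^\circ f_\epsilon(x)|\le C(1+x^2)e^{-xy}$. Bounded convergence proves the lemma for $f=\ee^y$, and Fubini's theorem gives the general case.
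\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
In (i) we may freeze $Z$ at the other boundary. So in all cases we may assume that both boundaries are continuous. Fix $q,y\in(0,\infty)$, let $T_j=\tau^-_{1/j}\wedge\tau^+_j$, and set
\[
f_j(x)=\EE^y\int_0^{T_j}e^{-qt}e^{-x\Ym_t}\dd t .
\]
By \eqref{eq:symbol} and Dynkin's formula for $\Ym$, one has $qf_j-\XX^\circ f_j=\ee^y-H_j$, where
\[
H_j(x)=\EE^y\big[e^{-qT_j}e^{-x\Ym_{T_j}}\big]\quad(0<x<\infty),\qquad H_j(0)=\EE^y[e^{-qT_j}],\qquad H_j(\infty)=0 .
\]
Lemma~\ref{lem:mart} then gives
\begin{equation}\label{eq:res}
f_j(x)=\EE_x\int_0^\infty e^{-qt}(\ee^y-H_j)(Z_t)\,\dd t,\qquad x\in[0,\infty].
\end{equation}
On $(0,\infty)$, $H_j$ converges to the constant $h=\EE^y[e^{-q\tau_0^-}]<1$. By Theorem~\ref{thm:ext}(i), it also converges to $h$ at each boundary that is absorbing for $\Xe$.

In case (ii), we obtain $\EE_x\int_0^\infty e^{-qt}e^{-yZ_t}\dd t=\lim_jf_j(x)+h/q$. The same identity holds for $\Xe$, so the two semigroups agree.

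For (i), suppose first that $\infty$ is absorbing for $\Xe$, so that $h=0$. Since $f_j(\infty)=0$ and $H_j(0)\le1$, equation \eqref{eq:res} gives $\EE_\infty\int_0^\infty e^{-qt}e^{-yZ_t}\one_{\{Z_t>0\}}\dd t=0$. Thus $Z$ never enters $(0,\infty)$ from $\infty$, and it cannot jump to $0$. If instead $0$ is absorbing for $\Xe$, the limit of \eqref{eq:res} at $x=0$ reads
\[
1-h=\EE_0\int_0^\infty qe^{-qt}(e^{-yZ_t}-h)\one_{\{Z_t<\infty\}}\dd t .
\]
This forces $Z\equiv0$.
\end{proof}

\section{Absorption and accessibility}\label{sec:test}

\subsection{The integrals $\II$ and $\JJ$}

Fix a reduced pair $(\Phi,\hat\Sigma)$ and a base point $x_0\ge1$, and recall \eqref{eq:k}. For a locally bounded function $F$, the Volterra equation
\begin{equation}\label{eq:volterra}
J(x)=F(x)+\int_{x_0}^xk(x-u)\frac{J(u)}{\omega(u)}\dd u,\qquad x\ge x_0,
\end{equation}
has a locally bounded kernel. Its unique locally bounded solution is therefore
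\[
J(x)=F(x)+\sum_{n\ge1}\int_{x_0<u_1<\dots<u_n<x}F(u_1)\prod_{i=1}^n\frac{k(u_{i+1}-u_i)}{\omega(u_i)}\,\dd u_1\cdots\dd u_n,\qquad u_{n+1}:=x .
\]
Let $N$ and $M$ be the solutions for $F=1$ and $F=k(\cdot-x_0)$. Both are positive, since $k$ is positive near $0$. Set $S=N/M$ and $m=M/\hat\Sigma$. We shall see in \eqref{eq:pb} that $S$ is nondecreasing. Define
\[
\II=\II_{\Phi,\hat\Sigma}=\int_{x_0}^\infty S(x)m(x)\dd x,\qquad\JJ=\JJ_{\Phi,\hat\Sigma}=\int_{x_0}^\infty\big(S(\infty)-S(x)\big)m(x)\dd x .
\]
In particular, $\JJ=\infty$ when $S(\infty)=\infty$.

\begin{theo}[Feller test for CBDIs]\label{thm:main}
Let $\Psi,\hat\Psi$ be arbitrary mechanisms, and take any reduced pair and any base point.
\begin{enumerate}[(1)]
\item The following are equivalent:
\begin{enumerate}[(a)]
\item $\II<\infty$;
\item $0$ is accessible for $\Ym$;
\item $\infty$ is non-absorbing for $\Xe$;
\item $\Xm$ has an extension for which $\infty$ is continuous and non-absorbing.
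\end{enumerate}
\item The following are equivalent:
\begin{enumerate}[(a)]
\item $\JJ<\infty$;
\item $\infty$ is accessible for $\Xm$;
\item $0$ is non-absorbing for $\Ye$;
\item $\Ym$ has an extension for which $0$ is continuous and non-absorbing.
\end{enumerate}
\end{enumerate}
\end{theo}

\begin{rem}
Assume $\int^\infty\dd x/\hat\Sigma(x)<\infty$. The parameters $\underline\theta,\overline\theta$ of \cite{FR} are the lower and upper limits at $\infty$ of $\theta(u)=u\int_0^\infty k(h)\hat\Sigma(u+h)^{-1}\dd h$. Dividing the equation for $N$ by $\hat\Sigma$ and integrating gives
\[
\II=\int_{x_0}^\infty\frac{\dd x}{\hat\Sigma(x)}+\int_{x_0}^\infty\theta(u)S(u)m(u)\dd u .
\]
The same relation holds with $\le$ when all three integrals are cut at a finite level. Taking $x_0$ large, we recover $\II<\infty$ when $\overline\theta<1$. We also get $\II=\infty$ as soon as $\theta\ge1$ near $\infty$.
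\end{rem}

\subsection{Proof of Theorem~\ref{thm:main}}

In both parts, (b), (c) and (d) are equivalent by Theorems~\ref{thm:ext} and~\ref{thm:unique}. It remains to show that (a) is equivalent to (b).

\subsubsection{Reduction to the mechanisms $(-\Phi,\hat\Sigma)$}

\begin{lem}\label{lem:cert}
The boundary $0$ is accessible for $\Ym$ if and only if there is a finite measure $\mu$ on $[1,\infty)$ such that
\begin{equation}\label{eq:cert}
\liminf_{y\to0}\int\psi(x,y)e^{-xy}\mu(\dd x)>0 .
\end{equation}
\end{lem}

\begin{proof}
Given $\mu$, the function $h(y)=\int(1-e^{-xy})\mu(\dd x)$ is bounded and strictly increasing. By \eqref{eq:symbol}, it satisfies $\YY h\le-c$ on some interval $(0,\epsilon]$. For $y<\epsilon$, Dynkin's formula gives
\[
c\,\EE^y[\tau_0^-\wedge\tau_\epsilon^+]+h(\epsilon)\PP^y(\tau_\epsilon^+<\infty)\le h(y)<h(\epsilon).
\]
Hence $\PP^y(\tau_0^-<\infty)>0$, and $0$ is accessible by Theorem~\ref{thm:ext}(i).

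Conversely, let $0$ be accessible. By Theorem~\ref{thm:ext}, $\infty$ is non-sticky for $\Xe$, so $\mu=\int_0^\infty e^{-t}P_t(\infty,\cdot)\dd t$ is a probability measure on $[0,\infty)$. The resolvent identity $\mu(\ee^y-\XX\ee^y)=\ee^y(\infty)=0$ reads
\begin{equation}\label{eq:mu}
\int\psi(x,y)e^{-xy}\mu(\dd x)=\int e^{-xy}\mu(\dd x).
\end{equation}
The right-hand side tends to $1$ as $y\to0$. Since $\psi(x,y)\le Cy$ on $[0,1]^2$, the restriction of $\mu$ to $[1,\infty)$ satisfies \eqref{eq:cert}.
\end{proof}

\begin{prop}\label{prop:comp}
Consider two pairs of mechanisms, indexed by $1$ and $2$, whose symbols satisfy
\[
\psi_1(x,y)\le\psi_2(x,y)+C_0xy,\qquad x\ge1,\ 0<y\le1,
\]
for some $C_0\ge0$.
\begin{enumerate}[(i)]
\item If $0$ is accessible for $\Ym_1$, it is accessible for $\Ym_2$.
\item If $\infty$ is inaccessible for $\Xm_1$, it is inaccessible for $\Xm_2$.
\end{enumerate}
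\end{prop}

\begin{proof}
(i) For a finite measure $\mu$, dominated convergence gives $\int xye^{-xy}\mu(\dd x)\to0$ as $y\to0$. So \eqref{eq:cert} passes from $\psi_1$ to $\psi_2$.

(ii) Start $X=\Xm_1$ from the point $2$. Let $T_j=\sigma_1^-\wedge\sigma_j^+$, and set
\[
\mu_j(\dd x)=\EE\int_0^{T_j}e^{-t}\one_{\{X_t\in\dd x\}}\dd t,\qquad g_j(y)=\int(1-e^{-xy})\mu_j(\dd x),\qquad\epsilon_j=\EE[e^{-\sigma_j^+}].
\]
The measure $\mu_j$ is carried by $[1,j]$. By assumption and Theorem~\ref{thm:ext}(i), $\epsilon_j\to0$. Dynkin's formula gives
\begin{align*}
-\int\psi_1(x,y)e^{-xy}\mu_j(\dd x)&=g_j(y)-(1-e^{-2y})+\EE\big[e^{-T_j}(1-e^{-yX_{T_j}})\big]\\
&\le g_j(y)-(e^{-y}-e^{-2y})+\epsilon_j .
\end{align*}
Let $q=1+C_0$. Using the hypothesis and the inequality $ze^{-z}\le1-e^{-z}$, we get
\[
\YY_2^\circ g_j(y)-qg_j(y)\le\epsilon_j-(e^{-y}-e^{-2y}),\qquad y\in[0,1].
\]
Now let $Z$ be the process $\Ye_2$ started from $0$, and let $T$ be its exit time from $[0,1]$. Since $g_j\ge0=g_j(0)$, Lemma~\ref{lem:mart} yields
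\[
\EE\int_0^Te^{-qt}\big(e^{-Z_t}-e^{-2Z_t}\big)\dd t\le\epsilon_j/q\longrightarrow0 .
\]
So $Z=0$ on $[0,T)$. As $Z$ does not jump from $0$, we have $T=\infty$. Thus $0$ is absorbing for $\Ye_2$, and Theorem~\ref{thm:ext}(i) concludes the proof.
\end{proof}

By \eqref{eq:reduced}, the symbols of $(\Psi,\hat\Psi)$ and $(-\Phi,\hat\Sigma)$ differ by $O(xy)$ on $[1,\infty)\times(0,1]$. Proposition~\ref{prop:comp} applies in both directions, so statements (1b) and (2b) are the same for the two pairs. \emph{For the rest of the proof we assume that $\Psi=-\Phi$ and $\hat\Psi=\hat\Sigma$.}

\subsubsection{The integral $\II$ and extinction of the dual process}

Suppose that $\II<\infty$. The measure $\mu(\dd x)=N(x)\hat\Sigma(x)^{-1}\dd x$ on $[x_0,\infty)$ is then finite. By \eqref{eq:k} and \eqref{eq:volterra},
\[
\int\psi(x,y)e^{-xy}\mu(\dd x)=y\int_{x_0}^\infty e^{-xy}\Big(N(x)-\int_{x_0}^xk(x-u)\frac{N(u)}{\omega(u)}\dd u\Big)\dd x=e^{-x_0y}.
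\]
Lemma~\ref{lem:cert} shows that $0$ is accessible for $\Ym$.

Conversely, suppose that $0$ is accessible, and take the probability measure $\mu$ of \eqref{eq:mu}. Divide \eqref{eq:mu} by $y$ and invert the Laplace transforms. This gives $\hat\Sigma(x)\mu(\dd x)=J(x)\dd x$, with the locally bounded density
\[
J(x)=\mu([0,x])+\int_{[0,x]}k(x-u)\,u\,\mu(\dd u).
\]
Let $c_0=\mu([0,x_0])$. If $c_0=0$, then $J(x)\le\int_{x_0}^x(1+uk(0))J(u)\hat\Sigma(u)^{-1}\dd u$ for $x\ge x_0$, and Gronwall's lemma gives $\mu=0$, which is absurd. So $c_0>0$. On $[x_0,\infty)$, the function $J$ solves \eqref{eq:volterra} with some $F\ge c_0$. Hence $J\ge c_0N$, and $\II\le1/c_0$. This proves part (1).

\subsubsection{The integral $\JJ$ and explosion}

The process $X=\Xm$ follows the flow $\dot x=-\hat\Sigma(x)$, and jumps from $u$ into $(x,\infty]$ at rate $uk(x-u)$ for $x\ge u$. Give it the initial law defined by $\PP(X_0>x)=k(x-x_0)/k(0)$ for $x\ge x_0$. For $b\ge x_0$, let
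\[
T_b=\sigma_{x_0}^-\wedge\sigma_b^+,\qquad p_b=\PP(\sigma_b^+<\sigma_{x_0}^-).
\]
From any point of $[x_0,b]$, with probability bounded below, the flow reaches $x_0$ before the next jump. So $T_b$ and the number of jumps up to $T_b$ have finite means.

For $x\in[x_0,b]$, let $d_b(x)$ be the mean number of passages from $(x,\infty]$ to $[0,x]$ up to time $T_b$. It is bounded, and $d_b(b)=0$. The mean occupation measure of $X$ before $T_b$ has density $d_b/\hat\Sigma$. By the compensation formula, the mean number of passages in the opposite direction is $\int_{x_0}^xk(x-u)d_b(u)\omega(u)^{-1}\dd u$. Upward and downward passages alternate, so
\[
\frac{k(x-x_0)}{k(0)}+\int_{x_0}^xk(x-u)\frac{d_b(u)}{\omega(u)}\dd u-d_b(x)=\PP(X_{T_b}>x)=p_b .
\]
Uniqueness in \eqref{eq:volterra} gives $d_b=M/k(0)-p_bN$ on $[x_0,b]$. Evaluating at $b$, and then integrating $d_b/\hat\Sigma$, we find
\begin{equation}\label{eq:pb}
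p_b=\frac1{k(0)S(b)},\qquad\frac{\EE[T_b]}{p_b}=\int_{x_0}^b\big(S(b)-S(x)\big)m(x)\dd x .
\end{equation}
In particular, $S$ is nondecreasing. Let $p=\lim_bp_b$ and $T=\sigma_{x_0}^-\wedge\sigma_\infty^+$. By monotone convergence, $\JJ<\infty$ if and only if $p>0$ and $\EE[T]<\infty$.

If these two conditions hold, then $\sigma_\infty^+=T<\infty$ with probability $p>0$. When $\lambda=0$, $X_0$ is finite, so $\infty$ is accessible. When $\lambda>0$, it is accessible by a single jump.

Conversely, let $\infty$ be accessible. By Lemma~\ref{lem:fast}, there is $b$ such that $\PP_x(\sigma_\infty^+\le1\wedge\sigma_{x_0}^-)\ge1/2$ for all $x\ge b$. Then $p\ge p_b/2>0$. Using the flow on $[x_0,b]$ as before, we also have $\inf_{x\ge x_0}\PP_x(T\le t_0)>0$ for some $t_0$. Hence $\EE[T]<\infty$. This proves part (2).\qed

\section{Classification and examples}\label{sec:ex}

\subsection{Classification with the integrals $\II$ and $\JJ$}

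Theorems~\ref{thm:ext} and~\ref{thm:main} combine as follows.

\begin{cor}\label{cor:class}
For all mechanisms, the boundary $\infty$ of $\Xe$ and the boundary $0$ of $\Ye$ are classified by Table~\ref{tab}. The boundary $0$ of $\Xe$ is given by the last column, with $\II$ and $\JJ$ computed from a reduced pair for $(\hat\Psi,\Psi)$. Every regular boundary is non-sticky and regular for itself.
\end{cor}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
Condition&$\infty$ for $\Xe$&$0$ for $\Ye$\\\hline
$\II<\infty,\ \JJ<\infty$&regular&regular\\
$\II<\infty,\ \JJ=\infty$&entrance&exit\\
$\II=\infty,\ \JJ<\infty$&exit&entrance\\
$\II=\infty,\ \JJ=\infty$&natural&natural\\\hline
\end{tabular}
\caption{The boundary types for arbitrary mechanisms.}\label{tab}
\end{table}

\subsection{Mechanisms with a quadratic term}

The next result covers all pairs for which $Y$ has a diffusive part. For $\hat\Psi(x)=\hat{\mathrm a}x^2$, it gives back the classification of \cite{Fo}.

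\begin{theo}\label{thm:quad}
Assume $\hat{\mathrm a}>0$, and let $G(x)=\int_1^xu\,\Phi(1/u)\hat\Sigma(u)^{-1}\dd u$. Then
\[
\II<\infty\iff\int_1^\infty e^{G(x)}\frac{\dd x}{x^2}<\infty,\qquad\JJ<\infty\iff\int_1^\infty e^{-G(x)}\frac{\dd x}x<\infty .
\]
\end{theo}

The proof is in Section~\ref{app:quad}.

\subsection{Regularly varying mechanisms}

Large jumps and competition have comparable strength when their indices are $\alpha$ and $2-\alpha$. Let $\alpha\in(0,1)$, and assume that for some $\delta>0$, as $t\to\infty$,
\begin{equation}\label{eq:rv}
-\Psi(e^{-t})=e^{-\alpha t+g(t)}\big(1+O(t^{-1-\delta})\big),\qquad\hat\Psi(e^t)=e^{(2-\alpha)t+\hat g(t)}\big(1+O(t^{-1-\delta})\big).
\end{equation}
Here $g,\hat g\in\mathrm C^2([1,\infty))$ are such that
\begin{equation}\label{eq:smooth}
g-\hat g\text{ is bounded}\qquad\text{and}\qquad\Lambda:=|g''|+|\hat g''|+(g')^2+(\hat g')^2\text{ is integrable}.
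\end{equation}
Let $\digamma=\Gamma'/\Gamma$ be the digamma function, and let $D(r)=\digamma(1+r)-\digamma(\alpha+r)>0$. The map $r\mapsto\Gamma(1+r)/\Gamma(\alpha+r)$ has logarithmic derivative $D$ and maps $(-\alpha,\infty)$ onto $(0,\infty)$. So we may define $r(t)$ and $\phi(t)$ by
\[
\frac{\Gamma(1+r(t))}{\Gamma(\alpha+r(t))}=e^{g(t)-\hat g(t)},\qquad\phi(t)=\int_1^t\Big(r-\frac{\digamma(\alpha+r)}{D(r)}\,g'\Big)(\tau)\,\dd\tau .
\]

\begin{theo}\label{thm:rv}
Assume \eqref{eq:rv} and \eqref{eq:smooth}, and set $\Xi(t,\tau)=\phi(t)-\phi(\tau)-(1-\alpha)t-g(t)$. Then
\[
\II<\infty\iff\iint_{1<\tau<t}e^{\Xi(t,\tau)}\dd\tau\,\dd t<\infty,\qquad\JJ<\infty\iff\iint_{1<t<\tau}e^{\Xi(t,\tau)}\dd\tau\,\dd t<\infty .
\]
\end{theo}

The proof is in Section~\ref{app:rv}. If $e^{g-\hat g}$ converges to $\xi$, the boundary $\infty$ is an entrance for $\xi<1/\Gamma(\alpha)$, regular for $1/\Gamma(\alpha)<\xi<\Gamma(2-\alpha)$, and an exit for $\xi>\Gamma(2-\alpha)$, in agreement with \cite[Section~7]{FR}. We can now treat the two critical values.

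\begin{cor}\label{cor:crit}
Let $\alpha\in(0,1)$, $c,\hat c>0$ and $\beta,b\in\mathbb R$. Assume that, as $x\to\infty$,
\begin{align*}
-\Psi(1/x)&=c\,x^{-\alpha}(\log x)^\beta\big(1+b/\log x+O((\log x)^{-2})\big),\\
\hat\Psi(x)&=\hat c\,x^{2-\alpha}(\log x)^\beta\big(1+O((\log x)^{-2})\big).
\end{align*}
\begin{enumerate}[(i)]
\item If $c/\hat c=\Gamma(2-\alpha)$, then $\infty$ is regular for $\Xe$ when $b<\digamma(1)+(\beta-1)\digamma(2-\alpha)$, and is an exit otherwise.
\item If $c/\hat c=1/\Gamma(\alpha)$, then $\infty$ is regular for $\Xe$ when $b>\digamma(1)+(\beta-1)\digamma(\alpha)$, and is an entrance otherwise.
\end{enumerate}
\end{cor}

\begin{proof}
Take $g(t)=\log c+\beta\log t+b/t$ and $\hat g(t)=\log\hat c+\beta\log t$. Let $r_0=1-\alpha$ in (i) and $r_0=0$ in (ii). Then $r(t)=r_0+b/(D(r_0)t)+O(t^{-2})$, so
\[
\phi(t)=r_0t+\kappa\log t+O(1),\qquad\kappa=\frac{b-\beta\digamma(\alpha+r_0)}{D(r_0)} .
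\]
In (i), $\JJ$ is finite, and $\II$ is finite if and only if $\kappa-\beta<-1$. In (ii), $\II$ is finite, and $\JJ$ is finite if and only if $\kappa>1$.
\end{proof}

We turn to oscillating mechanisms.

\begin{cor}\label{cor:osc}
Assume \eqref{eq:rv}, with $g$ constant and $\hat g(t)$ a smooth periodic function of $\log t$. Define $r(t)$ as above for all $t>0$. Then
\begin{align*}
\II<\infty&\iff\int_\tau^tr(z)\dd z<(1-\alpha)t\quad\text{for all }0\le\tau<t,\\
\JJ<\infty&\iff\int_t^\tau r(z)\dd z>-(1-\alpha)t\quad\text{for all }0\le t<\tau .
\end{align*}
\end{cor}

\begin{proof}
Condition \eqref{eq:smooth} holds, since $\Lambda(t)=O(t^{-2})$. Up to an additive constant, $\Xi(t,\tau)=\int_\tau^tr(z)\dd z-(1-\alpha)t$. This function is Lipschitz on $[0,\infty)^2$, and $\Xi(e^Lt,e^L\tau)=e^L\Xi(t,\tau)$, where $L$ is the period. Consider either of the closed cones $\{0\le\tau\le t\}$ and $\{0\le t\le\tau\}$. If $\Xi<0$ on the cone minus the origin, then $\Xi\le-c(t+\tau)$ there by compactness, and the integral converges. Otherwise $\Xi$ is bounded below on balls of fixed radius around a sequence of points of the cone tending to infinity, and the integral diverges.
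\end{proof}

\begin{example}[The same parameters, four different boundaries]\label{ex:four}
Fix $r_-\in(-\alpha,0)$ and $r_+>1-\alpha$. Let $R$ be a smooth $1$-periodic function with range $[r_-,r_+]$ and mean $\bar R$, and let $L>0$. Take $\Psi(y)=-y^\alpha$, and choose $\hat g$ so that $r(t)=R(L^{-1}\log t)$.

A mechanism with this $\hat g$ exists. Extend $\hat g$ from $[1,\infty)$ to a bounded smooth function on $\mathbb R$, and set
\[
\hat\Psi(x)=\frac1{\Gamma(\alpha-2)}\int_0^\infty(e^{-xu}-1+xu)\,u^{\alpha-3}e^{\hat g(c_1-\log u)}\dd u ,
\]
where $c_1$ is the mean of $\log z$ under the probability density $(e^{-z}-1+z)z^{\alpha-3}/\Gamma(\alpha-2)$. The substitution $z=xu$ and Taylor's formula give \eqref{eq:rv} with $\delta=1$.

By \cite[Theorem~7.6]{FR}, the parameters $\underline\theta,\overline\theta,\underline\varrho,\overline\varrho$ depend only on $\alpha$ and $r_\pm$. On the other hand,
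\[
\frac1t\int_0^tr(z)\dd z=\int_0^\infty e^{-z}R\Big(\frac{\log t-z}L\Big)\dd z
\]
is uniformly close to $\bar R$ when $L$ is small, and to $r(t)$ when $L$ is large. Apply Corollary~\ref{cor:osc}. For small $L$, the boundary $\infty$ is an entrance if $\bar R<0$, regular if $0<\bar R<1-\alpha$, and an exit if $\bar R>1-\alpha$. For large $L$, it is natural.
\end{example}

\appendix
\section{Analytical study of $\II$ and $\JJ$}\label{sec:app}

\subsection{Proof of Theorem~\ref{thm:quad}}\label{app:quad}

Take $x_0=1$. On $[1,\infty)$ we have $\omega(x)\asymp x$. Moreover,
\[
\int_0^\infty|k(u)-\Phi(1/u)|\frac{\dd u}u\le\int\nu(\dd v)\int_0^\infty\big|\one_{\{v>u\}}-1+e^{-v/u}\big|\frac{\dd u}u<\infty,
\]
because the inner integral is finite and does not depend on $v$. We may therefore redefine $G(x)=\int_1^xk(u)\omega(u)^{-1}\dd u$. Next, let
\[
\rho(u)=\int_u^\infty\frac{k(x-u)-k(x)}{\omega(x)}\dd x\le C\int\log\frac{u+v}{u\vee v}\,\nu(\dd v)\le C\int\frac{u\wedge v}{u\vee v}\,\nu(\dd v).
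\]
Since $\nu$ is finite, the numbers $\rho_j=\sup_{[2^j,2^{j+1}]}\rho$ are summable.

Let $J$ solve \eqref{eq:volterra} with $F\ge0$. Put $P_J(x)=\int_1^xJ/\omega$ and $H=e^{-G}P_J$. Almost everywhere,
\[
H'(x)=\frac{e^{-G(x)}}{\omega(x)}\Big(F(x)+\int_1^x\big(k(x-u)-k(x)\big)\dd P_J(u)\Big)\ge0 .
\]
With $A(b)=\int_1^be^{-G}F/\omega$, it follows that
\[
A(b)\le H(b)\le A(b)+\int_1^be^{-G(u)}\rho(u)\,\dd P_J(u).
\]
As $G(2x)-G(x)$ is bounded and $H$ is nondecreasing, the block $[2^j,2^{j+1}]$ contributes at most $C\rho_jH(b)$ to the last integral. The blocks with large $j$ thus contribute at most $H(b)/2$ in total. Hence $A\le H\le2A+C$. For $J=M$ we have $A\le1+\rho(1)$. So, for $b\ge2$,
\[
P_M(b)\asymp e^{G(b)},\qquad P_N(b)\asymp e^{G(b)}\int_1^be^{-G(x)}\frac{\dd x}x .
\]
Now $\dd P_N=S\,\dd P_M$, the function $S$ is nondecreasing, and $P_N\to\infty$. Thus $S(\infty)<\infty$ if and only if $P_N/P_M$ is bounded, that is, if and only if $\int_1^\infty e^{-G}\dd x/x<\infty$. Also $\II=\int_1^\infty\dd P_N(u)/u=\int_1^\infty P_N(b)b^{-2}\dd b$.

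If $\lambda>0$, then $\int_1^\infty e^{-G}\dd x/x<\infty$, so $P_N\asymp e^G$, which gives the test for $\II$. In this case $\JJ<\infty$, because $\infty$ is accessible. If $\lambda=0$, then $G(x)=o(\log x)$, so $\II$ and $\int_1^\infty e^Gx^{-2}\dd x$ are both finite. Consequently $\int m\le\II/S(1)<\infty$, and $\JJ<\infty$ if and only if $S(\infty)<\infty$.\qed

\subsection{Approximate scale densities}

Let $\KK s(x)=\int_0^\infty k(h)s(x+h)\dd h$. The derivative of a harmonic function of the reduced process solves $\KK s=\omega s$. The next proposition shows that an approximate solution is enough to evaluate the tests. We call a function $\varepsilon$ \emph{summable} if $\sum_{j\ge j_0}\sup_{[2^j,2^{j+1}]}|\varepsilon|<\infty$ for some $j_0$.

\begin{prop}\label{prop:transfer}
Let $k$ be regularly varying at $\infty$ with index $-\alpha$, where $\alpha\in(0,1]$. Let $s>0$ be measurable, and suppose that for some $B,\eta>0$ and all $z\ge x\ge1$,
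\begin{equation}\label{eq:potter}
c(z/x)^{-B}\le s(z)/s(x)\le C(z/x)^{\alpha-1-\eta}.
\end{equation}
Suppose also that $\KK s(x)-\omega(x)s(x)=\varepsilon(x)\,xk(x)s(x)$ with $\varepsilon$ summable. Then
\[
\II<\infty\iff\int_1^\infty\frac{\int_1^xs(z)\dd z}{x^3k(x)s(x)}\dd x<\infty,\qquad\JJ<\infty\iff\int_1^\infty\frac{\int_x^\infty s(z)\dd z}{x^3k(x)s(x)}\dd x<\infty .
\]
\end{prop}

\begin{proof}
Since $k$ is bounded, Potter's bounds \cite[Theorem~1.5.6]{BGT} give, for every $\eta'>0$, the estimate $k(zx)\le Ck(x)z^{-\alpha}\max(z^{\eta'},z^{-\eta'})$ for $z>0$ and $x\ge1$. Take $\eta'<\min(\eta,1/2)$. Together with \eqref{eq:potter}, this shows that $\kappa_b(u)=\int_b^\infty k(x-u)s(x)\dd x$ satisfies
\begin{equation}\label{eq:kappa}
c\le\frac{\kappa_b(u)}{bk(b)s(b)}\le C(1-u/b)^{-1/2},\qquad1\le u<b .
\end{equation}
It also shows that $\KK s$ is finite and that $bk(b)s(b)\to0$ as $b\to\infty$.

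\medskip\noindent\textbf{Step 1: an exact solution.}
For large $x$, let $\bar\varepsilon(x)=\sum_{j:2^{j+1}>x}\sup_{[2^j,2^{j+1}]}|\varepsilon|$. This function decreases to $0$, and $\bar\varepsilon(x)-\bar\varepsilon(2x)\ge|\varepsilon(x)|$. For $s_\pm=(1\pm A\bar\varepsilon)s$, we have
\[
(\KK s_\pm-\omega s_\pm)(x)=(1\pm A\bar\varepsilon(x))\varepsilon(x)xk(x)s(x)\mp A\int_0^\infty k(h)s(x+h)\big(\bar\varepsilon(x)-\bar\varepsilon(x+h)\big)\dd h .
\]
The range $h\in[x,2x]$ shows that the integral is at least $c|\varepsilon(x)|xk(x)s(x)$. Take $A=2/c$, and choose the base point $x_0$ so large that $A\bar\varepsilon(x_0)\le1/2$. By Theorem~\ref{thm:main}, this choice does not affect the finiteness of $\II$ and $\JJ$. On $[x_0,\infty)$ we now have $\KK s_+\le\omega s_+$ and $\KK s_-\ge\omega s_-$. The iterates $(\omega^{-1}\KK)^ns_-$ therefore increase to a solution of $\KK s=\omega s$ lying between $s_-$ and $s_+$. It is comparable to $s$, so we may assume that $\varepsilon=0$ on $[x_0,\infty)$.

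\medskip\noindent\textbf{Step 2: a conservation law.}
Let $J\ge0$ solve \eqref{eq:volterra}. Multiply the equation by $s$, integrate over $[x_0,b]$, and use $\omega(u)s(u)=\int_u^\infty k(x-u)s(x)\dd x$. This gives
\begin{equation}\label{eq:flux}
Q_J(b):=\int_{x_0}^bF(x)s(x)\dd x=\int_{x_0}^b\kappa_b(u)\frac{J(u)}{\omega(u)}\dd u .
\end{equation}
We have $\int_u^\infty b^{-2}\dd b=1/u$ and $\int_u^\infty b^{-2}(1-u/b)^{-1/2}\dd b=2/u$. By \eqref{eq:kappa} and Tonelli's theorem,
\begin{equation}\label{eq:mass}
\int_{x_0}^\infty\frac{Q_J(b)}{b^3k(b)s(b)}\dd b\asymp\int_{x_0}^\infty\frac{J(u)}{\hat\Sigma(u)}\dd u .
\end{equation}
For $J=N$, this is the test for $\II$.

\medskip\noindent\textbf{Step 3: the test for $\JJ$.}
By \eqref{eq:flux}, the measure $\kappa_b(u)M(u)\omega(u)^{-1}\dd u$ on $[x_0,b]$ has mass $Q_M(b)$, which tends to $\KK s(x_0)\in(0,\infty)$. By \eqref{eq:kappa}, its mass on any fixed compact set tends to $0$. The integral of the monotone function $S$ against this measure is $Q_N(b)$. Hence
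\[
\int_{x_0}^\infty s(x)\dd x=S(\infty)\,Q_M(\infty).
\]
If $S(\infty)=\infty$, both $\JJ$ and the corresponding integral in the statement are infinite. Otherwise, apply Step 2 to $J=S(\infty)M-N\ge0$. For this choice $Q_J(\infty)=0$, and since $k$ tends to $0$,
\[
Q_J(b)=\int_b^\infty\big(1-S(\infty)k(x-x_0)\big)s(x)\dd x\sim\int_b^\infty s(x)\dd x .
\]
The right-hand side of \eqref{eq:mass} is now $\JJ$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rv}}\label{app:rv}

We build $s$ by an expansion of Liouville--Green type, as for second-order differential equations \cite[Chapter~6]{Ol}.

By \eqref{eq:smooth}, $g'$ and $\hat g'$ tend to $0$. By \eqref{eq:reduced}, the expansions \eqref{eq:rv} also hold for $\Phi$ and $\hat\Sigma$. The Tauberian and monotone density theorems \cite[Theorems~1.7.1 and~1.7.2]{BGT}, applied to \eqref{eq:k}, give $k(x)\sim\Phi(1/x)/\Gamma(1-\alpha)$. So $k$ is regularly varying with index $-\alpha$, and
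\begin{equation}\label{eq:xk}
e^tk(e^t)\asymp e^{(1-\alpha)t+g(t)}\qquad(t\ge1).
\end{equation}
The conclusion depends only on the behavior of $g$ and $\hat g$ near $+\infty$. We may therefore multiply $g'$ and $\hat g'$ by a smooth cutoff that rises from $0$ to $1$ on a distant unit interval, keeping $g$ and $\hat g$ unchanged beyond it. Then $g$ and $\hat g$ are defined on $\mathbb R$ and constant near $-\infty$. Their derivatives are as small as we wish, while $r$ stays in a fixed compact subset of $(-\alpha,\infty)$.

\medskip\noindent\textbf{Step 1: an expansion.}
Suppose that $W'=p+q$, that $p$ and $p+q$ take values in $[\eta,B]\subset(0,\infty)$, and that $|p''|+|q'|+(p')^2+q^2\le C\Lambda$. Let $\Lambda^*(t)=\int_{\mathbb R}e^{-\eta|z-t|/2}\Lambda(z)\dd z$. We claim that, with $p,p',q$ evaluated at $t$,
\begin{equation}\label{eq:LG}
\int_{\mathbb R}\exp(-e^{-\tau})\,e^{W(t)-W(t+\tau)}\dd\tau=\Gamma(p)+q\Gamma'(p)-\tfrac12p'\Gamma''(p)+O(\Lambda^*(t)).
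\end{equation}
Indeed, write $W(t)-W(t+\tau)=-p(t)\tau+\zeta$. Taylor's formula and the Cauchy--Schwarz inequality give
\[
\big|\zeta+q\tau+\tfrac12p'\tau^2\big|+\zeta^2\le C(1+|\tau|^3)\int_{|z-t|\le|\tau|}\Lambda(z)\dd z .
\]
Moreover, $|e^\zeta-1-\zeta|\le\zeta^2(1+e^\zeta)$ and $\exp(-e^{-\tau})e^{-p\tau}(1+e^\zeta)\le Ce^{-\eta|\tau|}$. Replacing $e^\zeta$ by $1-q\tau-p'\tau^2/2$ in the integral thus costs $O(\Lambda^*(t))$. The identity $\int\exp(-e^{-\tau})e^{-p\tau}(-\tau)^n\dd\tau=\Gamma^{(n)}(p)$ then gives \eqref{eq:LG}.

\medskip\noindent\textbf{Step 2: the function $s$.}
Set
\[
D_2(r)=\frac12\Big(\frac{\Gamma''(1+r)}{\Gamma(1+r)}-\frac{\Gamma''(\alpha+r)}{\Gamma(\alpha+r)}\Big),\qquad w=\frac{D_2(r)r'-\digamma(\alpha+r)g'}{D(r)},\qquad\tilde\phi(t)=\int_1^t(r+w)(z)\dd z .
\]
The term $D_2(r)r'/D(r)$ has a bounded primitive, so $\tilde\phi-\phi$ is bounded on $[1,\infty)$. As $r$ is a smooth function of $g-\hat g$, we have $|r''|+|w'|+(r')^2+w^2\le C\Lambda$, and $w$ is uniformly small. Step 1 therefore applies to
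\begin{align*}
W_1(t)&=t+\tilde\phi(t),&&\text{with }(p,q)=(1+r,\,w),\\
W_2(t)&=\alpha t+\tilde\phi(t)-g(t),&&\text{with }(p,q)=(\alpha+r,\,w-g').
\end{align*}
Define $s(x)=\int_0^\infty e^{-xy}e^{-\tilde\phi(\log(1/y))}\dd y$. By \eqref{eq:k}, $\KK s$ is the same integral with the extra factor $\Phi(y)/y$. Write $\Phi(e^{-t})=e^{-\alpha t+g(t)}(1+\vartheta(t))$, where $\vartheta$ is bounded on $\mathbb R$ and is $O(t^{-1-\delta})$ at $+\infty$. With $x=e^t$ and $y=e^{-t-\tau}$,
\[
s(x)=\int_{\mathbb R}\exp(-e^{-\tau})e^{-W_1(t+\tau)}\dd\tau,\qquad\KK s(x)=\int_{\mathbb R}\exp(-e^{-\tau})e^{-W_2(t+\tau)}\big(1+\vartheta(t+\tau)\big)\dd\tau .
\]
In particular $s(x)\asymp e^{-W_1(t)}$. Since $W_1'$ is bounded and $\inf W_1'>1-\alpha$, condition \eqref{eq:potter} holds. By \eqref{eq:xk}, $xk(x)s(x)\asymp e^{-W_2(t)}$. By the definition of $r$,
\[
\omega(x)e^{-W_1(t)}=e^{-W_2(t)}\,\frac{\Gamma(\alpha+r)}{\Gamma(1+r)}\big(1+O(t^{-1-\delta})\big).
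\]
Applying \eqref{eq:LG} to both integrals, we obtain
\[
\frac{\KK s(x)-\omega(x)s(x)}{\Gamma(\alpha+r)e^{-W_2(t)}}=(w-g')\digamma(\alpha+r)-w\digamma(1+r)+D_2(r)r'+O\big(\Lambda^*(t)+t^{-1-\delta}\big).
\]
The explicit terms cancel by the choice of $w$. The remainder is a summable function of $x$, because $\Lambda$ is integrable. Proposition~\ref{prop:transfer} now applies with $s(e^t)\asymp e^{-t-\phi(t)}$. By \eqref{eq:xk}, the substitution $x=e^t$ turns its two integrals into those of the theorem.\qed

\end{document}
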